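\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cO}{\mathcal O}
\newcommand{\TW}{\operatorname{TW}}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Formality beyond K\"ahler orbifolds]{Formality beyond K\"ahler orbifolds:\\ arbitrary isolated singularities and sharp dimension bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
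We prove that a compact K\"ahler space, or more generally a space in Fujiki's class $\cC$, is formal whenever it is a rational homology manifold outside a finite set. Nothing is assumed at the points of that set. This contains the formality of compact K\"ahler orbifolds, and it removes the hypotheses on links and resolutions from the theorems of Chataur and Cirici on isolated singularities. It implies that compact K\"ahler threefolds with rational singularities are formal. We also prove that the compactly supported cochains of every smooth complex variety are formal. The bounds are sharp: we construct simply connected non-formal projective varieties singular only along two rational curves, including a log canonical threefold and a terminal fourfold.
\end{abstract}

\maketitle

\section{Introduction}

A space is \emph{formal} if its commutative differential graded algebra (cdga) of rational polynomial forms is joined to its cohomology by a zigzag of quasi-isomorphisms.

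All complex spaces in this paper are reduced. A complex space is \emph{rationally smooth} at a point if some neighbourhood of the point has pure dimension $n$ and is a rational homology $2n$-manifold. Quotient singularities are rationally smooth.

A compact complex space is in \emph{class $\cC$} if each irreducible component is bimeromorphic to a compact K\"ahler manifold. This class contains all complete algebraic varieties and all compact K\"ahler spaces. It also contains the space underlying a compact K\"ahler orbifold. Indeed, invariant local potentials descend to continuous strictly plurisubharmonic functions with pluriharmonic differences, so that space is K\"ahler by Varouchas' smoothing theorem \cite{Va}; see also \cite{Wu}.

\subsection*{Previous results}
Deligne, Griffiths, Morgan and Sullivan \cite{DGMS} proved that compact K\"ahler manifolds are formal. Bazzoni, Biswas, Fern\'andez, Mu\~noz and Tralle \cite{BBFMT} proved the same for compact K\"ahler orbifolds. The strongest further results that we know are the following.

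\begin{enumerate}
\item \emph{Poincar\'e duality.} Projective varieties satisfying rational Poincar\'e duality are formal (Hain \cite{Ha}). A rational Poincar\'e duality space dominated by a formal space is formal (Milivojevi\'c, Stelzig and Zoller \cite{MSZ}). The latter covers all rationally smooth spaces in class $\cC$.

\item \emph{Purity.} A projective variety is formal if $H^j$ is pure of weight $j$ for every $j$ (Chataur and Cirici \cite{CC}; see Cirici and Horel \cite{CH} for a general form).

\item \emph{Special isolated singularities.} Chataur and Cirici \cite{CC} proved that normal projective surfaces are formal. They also proved that a projective $n$-fold with normal isolated singularities is formal if its links are $(n-2)$-connected, or if it has a resolution with smooth exceptional divisor. They obtained analogous results for contractions $X/Z$, for example when $X$ and $Z$ are both smooth and projective.

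\item \emph{Compact supports.} The compactly supported cochains of a space $U$ are formal if the map $H_c^*(U;\Q)\to H^*(U;\Q)$ is zero (Petersen \cite{Pe}).
\end{enumerate}

Non-formal projective varieties exist, because every finitely presented group is the fundamental group of a projective variety \cite{Si,KK}. This obstruction disappears for normal projective varieties, which are $1$-formal \cite{ADH}.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $X$ be a compact complex space in class $\cC$ which is rationally smooth outside a finite set. Then $X$ is formal.

In particular, every projective variety and every compact K\"ahler space with isolated singularities is formal.
\end{mainthm}

The space need not be normal or irreducible, and it may have quotient singularities in any dimension. The case where the finite set is empty already contains the theorem of \cite{BBFMT}.

For an example outside (1)--(3), take the Baily--Borel compactification of a Hilbert modular variety of dimension $n\ge3$ and neat level. The link of a cusp has $b_1=n-1$, and the dual complex of its resolution is an $(n-1)$-torus. So no resolution has smooth exceptional divisor, and $H^2$ has a non-zero part of weight zero. Theorem~\ref{A} shows that this variety is formal.

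\begin{mainthm}\label{B}
Let $X$ be a compact complex space in class $\cC$, and let $Z\subset X$ be a non-empty closed analytic subset such that $U=X\setminus Z$ is rationally smooth. Then $X/Z$ is formal. The non-unital cdga $A_{PL}(X,Z;\Q)$, which computes $H_c^*(U;\Q)$, is also formal.

In particular, the compactly supported rational cochains of every smooth complex algebraic variety are formal.
\end{mainthm}

The ordinary cochains of a smooth variety need not be formal. Theorem~\ref{B} gives a vanishing theorem for Massey products on spaces with arbitrary singularities (Corollary~\ref{massey}). It also extends Totaro's degeneration theorem for configuration spaces from smooth projective varieties to all smooth varieties (Corollary~\ref{conf}).

The finite set in Theorem~\ref{A} cannot be replaced by a curve. In fact, every normal cone over a projective manifold which is not rationally smooth is the transversal singularity of a counterexample.

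\begin{mainthm}\label{C}
Let $M\subset\PP^r$ be a connected, smooth, projectively normal variety of dimension $m\ge1$, with affine cone $C$. There is a simply connected normal projective variety $X_M$ of dimension $m+2$ with the following properties.
\begin{enumerate}
\item[(i)] $X_M$ is smooth outside two disjoint smooth rational curves, and along these it is locally isomorphic to $C\times\C$.
\item[(ii)] $X_M$ is formal if and only if $C$ is rationally smooth. If $C$ is not rationally smooth, then $H^*(X_M;\R)$ has a non-trivial triple Massey product.
\end{enumerate}
\end{mainthm}

We do not know of an earlier example of a non-formal normal projective variety. Theorems~\ref{A} and~\ref{C} determine the dimensions in which the standard classes of singularities force formality.

\begin{mainthm}\label{D}
Let $n\ge1$ and $k\ge0$.
\begin{enumerate}
\item[(a)] All normal $n$-dimensional spaces in class $\cC$ are formal if and only if $n\le2$. The same holds with ``log canonical'' in place of ``normal''.
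\item[(b)] All $n$-dimensional spaces in class $\cC$ with rational singularities are formal if and only if $n\le3$. The same holds for klt, for canonical, and for terminal singularities.
\item[(c)] All projective $n$-folds with $k$-rational local complete intersection singularities are formal if and only if $n\le2k+3$.
\end{enumerate}
In every case the counterexamples can be chosen projective and simply connected, with only hypersurface singularities.
\end{mainthm}

For projective surfaces, the positive half of (a) is the result of \cite{CC} quoted above.

\subsection*{Method}
Let $N\subset H^*(X)$ be the kernel of pull-back to a resolution. The quotient $H^*(X)/N$ can always be realized by a map from a formal algebra to the forms on $X$ (Section~\ref{pure}). This is the known mechanism behind ``purity implies formality'' \cite{Na,CG,CC}; we prove it in the generality we need.

The new step is a splitting lemma (Section~\ref{split}). The classes in $N$ vanish on the rationally smooth locus, so they have representatives concentrated near the remaining points. As in the path models of \cite{CC}, these representatives are multiples of $dt$. We move the whole map from the formal algebra away from those points. All products involving $N$ then vanish at the cochain level, whatever the links are.

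\section{Standard tools}

Write $A(T)$ for Sullivan's cdga of polynomial forms on a space $T$. Forms and cohomology have real coefficients unless stated otherwise. K\"ahler manifolds may have components of different dimensions. We use the following four facts.

\smallskip\noindent\textbf{(T1) Sullivan models.}
A cdga with $H^0=\R$ has a Sullivan model $\cM$ with $\cM^0=\R$. Morphisms from $\cM$ lift, up to homotopy, through quasi-isomorphisms \cite[\S12]{FHT}. Hence a morphism from $\cM$ can be transported along any zigzag of quasi-isomorphisms of the target, keeping the induced map on cohomology. The same holds over $\Q$. A finite CW complex is formal over $\Q$ if and only if it is formal over $\R$ \cite{Su,HS}; see also \cite{MSZ}.

\smallskip\noindent\textbf{(T2) Natural formality.}
For compact K\"ahler manifolds $Y$ there is a zigzag of quasi-isomorphisms between $A(Y)$ and $(H^*(Y),0)$ which induces the identity on cohomology and is natural for all holomorphic maps. It consists of the natural comparison of $A(Y)$ with the de Rham algebra \cite[\S11]{FHT} and the diagram of \cite[\S6]{DGMS}:
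\[
(\Omega^*(Y),d)\longleftarrow(\ker d^c,d)\longrightarrow (H^*_{d^c}(Y),0).
\]

\smallskip\noindent\textbf{(T3) Homotopy fibre products.}
For cdga morphisms $f_i\colon R_i\to S$, $i=0,1$, put
\[
R_0\times^h_SR_1=\{(x_0,\sigma,x_1)\in R_0\times(\Lambda(t,dt)\otimes S)\times R_1 :\ \sigma(0)=f_0(x_0),\ \sigma(1)=f_1(x_1)\}.
\]
This cdga has a Mayer--Vietoris sequence, so the construction preserves quasi-isomorphisms of diagrams. The kernel of
\[
H^*(R_0\times^h_SR_1)\to H^*(R_0)\times H^*(R_1)
\]
consists of the classes $[(0,dt\cdot s,0)]$ with $s\in S$ closed. If $f_1$ is surjective, the inclusion of the strict fibre product $R_0\times_SR_1$ as the constant paths is a quasi-isomorphism.

By Mayer--Vietoris, if $T=U\cup V$ is an open cover, then $A(T)\to A(V)\times^h_{A(U\cap V)}A(U)$ is a quasi-isomorphism. Likewise, if $T=\Sigma\cup_EY$ is a pushout and $(Y,E)$ is a CW pair, then $A(T)\to A(\Sigma)\times^h_{A(E)}A(Y)$ is a quasi-isomorphism.

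\smallskip\noindent\textbf{(T4) Descent.}
Let $B^\bullet$ be a cosimplicial cdga, and let $\Omega_p$ be the polynomial forms on the $p$-simplex. The Thom--Whitney cdga $\TW(B^\bullet)$ consists of the families in $\prod_p\Omega_p\otimes B^p$ compatible with the face maps. As a complex it is naturally quasi-isomorphic to the total complex of $B^\bullet$ \cite[\S\S2--3]{Na}. In particular, $\TW$ preserves levelwise quasi-isomorphisms.

Let $Y_\bullet\to T$ be a proper hypercovering in which $T$ and all $Y_p$ are finite CW complexes. Cohomological descent \cite[5.3.5]{De74} then says that $A(T)\to\TW(A(Y_\bullet))$ is a quasi-isomorphism.

\smallskip
We also use resolution of singularities, and the fact that a compact complex space can be triangulated with a given closed analytic subset as a subcomplex.

\section{Realizing the pure part}\label{pure}

The space $X/Z$ need not be a complex space, so we work a little more generally. A \emph{K\"ahler presentation} of a finite CW complex $T$ is a continuous surjection $\pi\colon Y\to T$ from a compact K\"ahler manifold, such that $Y\times_TY$ is an analytic subset of $Y\times Y$.

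\begin{proposition}\label{purepart}
Let $\pi\colon Y\to T$ be a K\"ahler presentation of a connected finite CW complex, and let $N=\ker(\pi^*\colon H^*(T)\to H^*(Y))$. There are a formal Sullivan algebra $\cM$ with $\cM^0=\R$ and a morphism $\psi\colon\cM\to A(T)$, injective on cohomology, such that
\[
H^*(T)=\psi_*H^*(\cM)\oplus N .
\]
\end{proposition}

\begin{proof}
We first extend $Y_0=Y$ to a proper hypercovering $Y_\bullet\to T$ by compact K\"ahler manifolds, with holomorphic simplicial maps. We use the inductive construction of \cite[6.2.5]{De74}.

Suppose that $Y_0,\dots,Y_p$ have been constructed, and let $K$ be the term of degree $p+1$ of their coskeleton over $T$. For $p=0$ we have $K=Y\times_TY$, which is analytic by hypothesis. For $p\ge1$, the set $K\subset (Y_p)^{p+2}$ is defined by the holomorphic equations $d_iy_j=d_{j-1}y_i$ for $i<j$. In both cases $K$ is a closed analytic subset of a compact K\"ahler manifold.

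Blow-ups of compact K\"ahler manifolds along submanifolds are K\"ahler. So embedded resolution of the irreducible components of $K$ gives a compact K\"ahler manifold mapping holomorphically onto $K$. The space $Y_{p+1}$ is the disjoint union of this manifold and the degenerate simplices, which are finitely many copies of components already constructed. This completes the induction.

By (T4) and (T2) there are quasi-isomorphisms
\begin{equation}\label{zig}
A(T)\longrightarrow\TW(A(Y_\bullet))\longleftarrow\cdots\longrightarrow\TW(H^*(Y_\bullet)).
\end{equation}
They commute with the projections to simplicial degree zero. Hence, on cohomology, they identify $\pi^*$ with the map induced by the projection $\TW(H^*(Y_\bullet))\to H^*(Y)$.

Consider the subalgebra
\[
P=\{u\in H^*(Y): d_0^*u=d_1^*u\text{ in }H^*(Y_1)\}.
\]
It contains the image of $\pi^*$. Any two vertices of a simplex lie on an edge, so the $p+1$ vertex maps $Y_p\to Y$ pull an element $u\in P$ back to the same class $u_p$. Therefore $u\mapsto(1\otimes u_p)_p$ is a cdga morphism
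\[
\iota\colon(P,0)\longrightarrow\TW(H^*(Y_\bullet)).
\]
Its composite with the projection to $H^*(Y)$ is the inclusion of $P$. Thus $P$ is exactly the image of $\pi^*$, and $\iota$ induces a section of $\pi^*\colon H^*(T)\to P$. In particular $P^0=\R$.

Take a Sullivan model $\cM\to(P,0)$ and compose it with $\iota$. Transporting the composite along \eqref{zig} by (T1) gives $\psi$.
\end{proof}

\section{The splitting lemma}\label{split}

Let $\cM$ be a cdga with $\cM^0=\R$, and let $N$ be a positively graded vector space. Write $\cM\vee N$ for the cdga $\cM\oplus N$ in which $\cM$ is a sub-cdga containing the unit, and
\[
dN=0,\qquad \cM^{>0}\cdot N=0,\qquad N\cdot N=0 .
\]

\begin{lemma}\label{splitting}
Let $T=U\cup V$ be an open cover of a path-connected space, with $V$ contractible. Let $\cM$ be a Sullivan algebra with $\cM^0=\R$, and let $\psi\colon\cM\to A(T)$ be injective on cohomology. Suppose that
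\[
H^*(T)=\psi_*H^*(\cM)\oplus N,
\]
where $N\subset H^{>0}(T)$ is a graded subspace that restricts to zero on $U$. Then $A(T)$ is quasi-isomorphic to $\cM\vee N$. In particular, if $\cM$ is formal, then so is $A(T)$.
\end{lemma}

\begin{proof}
Put $R=A(U)$ and $S=A(U\cap V)$. The restriction $R\to S$ is surjective, because polynomial forms extend from simplicial subsets \cite[\S10]{FHT}. The unit $\R\to A(V)$ is a quasi-isomorphism. Set
\[
\cB=\R\times_SR\ \subset\ \cE=\R\times^h_SR .
\]
By (T3) we have quasi-isomorphisms
\[
A(T)\longrightarrow A(V)\times_S^hR\longleftarrow\cE\longleftarrow\cB ,
\]
all compatible with the maps to $R$. We use them to identify the cohomology algebras.

The classes in $N$ map to zero in $H^*(R)$ by hypothesis, and to zero in $\R$ because they have positive degree. Apply (T3) to a homogeneous basis of $N$. This gives a linear choice of representing cocycles $\nu\colon N\to\cE$ of the form
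\begin{equation}\label{nu}
\nu(w)=(0,\ dt\cdot s_w,\ 0).
\end{equation}

By (T1), we can transport $\psi$ to a morphism $\varphi\colon\cM\to\cB$ into the \emph{strict} fibre product. If $u\in\cM$ has positive degree, the first coordinate of $\varphi(u)$ is zero. The second coordinate is the constant path determined by the first, so it is zero too. Thus, in $\cE$,
\begin{equation}\label{phi}
\varphi(u)=(0,\ 0,\ x_u)\qquad(u\in\cM^{>0}).
\end{equation}

Multiplication in $\cE$ is coordinatewise. So \eqref{nu} and \eqref{phi} give $\varphi(\cM^{>0})\,\nu(N)=0$, and $dt\cdot dt=0$ gives $\nu(N)\,\nu(N)=0$. Therefore
\[
\varphi+\nu\colon\cM\vee N\longrightarrow\cE
\]
is a cdga morphism. On cohomology it is the given isomorphism $H^*(\cM)\oplus N\to H^*(T)$.

If $\cM$ is formal, (T1) gives a quasi-isomorphism $\cM\to (H^*(\cM),0)$. It extends by the identity of $N$ to a quasi-isomorphism $\cM\vee N\to H^*(\cM)\vee N$, whose target has zero differential.
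\end{proof}

\begin{theorem}\label{criterion}
Let $\pi\colon Y\to T$ be a K\"ahler presentation of a connected finite CW complex. Suppose that $T=U\cup V$ is an open cover, that $V$ is contractible, and that $\ker\pi^*$ restricts to zero on $U$. Then $T$ is formal over $\Q$.
\end{theorem}

\begin{proof}
Since $T$ is connected, $N=\ker\pi^*$ lies in positive degrees. Proposition~\ref{purepart} and Lemma~\ref{splitting} give formality over $\R$, and (T1) gives formality over $\Q$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}

Let $X$ be in class $\cC$. Each irreducible component is the target of a bimeromorphic map from a compact K\"ahler manifold. Resolve the indeterminacy of these maps by blow-ups with smooth centres, and take the disjoint union. This gives a holomorphic surjection
\[
\pi\colon Y\to X
\]
from a compact K\"ahler manifold, whose components map bimeromorphically onto the distinct irreducible components of $X$. It is a K\"ahler presentation of $X$. The following lemma is standard.

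\begin{lemma}\label{inj}
If $U\subset X$ is open and rationally smooth, then $\pi^*\colon H^*(U)\to H^*(\pi^{-1}U)$ is injective.
\end{lemma}

\begin{proof}
We may assume that $U$ is connected, hence of pure dimension $n$. It is a rational homology manifold, oriented by its fundamental class $[U]$ in Borel--Moore homology. By Poincar\'e duality, $u\mapsto u\cap[U]$ is injective. The map $\pi^{-1}U\to U$ is proper and has degree one over each irreducible component, so $\pi_*[\pi^{-1}U]=[U]$. The claim follows from the projection formula
\[
\pi_*(\pi^*u\cap[\pi^{-1}U])=u\cap[U].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $X$ is connected. Let $Z$ be a finite set such that $U=X\setminus Z$ is rationally smooth. Triangulate $X$ with $Z$ among the vertices. Let $V$ be an open regular neighbourhood of a maximal tree in the $1$-skeleton. Then $V$ is contractible and contains $Z$, so $X=U\cup V$.

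A class in $\ker\pi^*$ pulls back to zero on $\pi^{-1}U$, so it vanishes on $U$ by Lemma~\ref{inj}. Theorem~\ref{criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
A connected component of $X$ that misses $Z$ is formal by Theorem~\ref{A}, and it contributes a direct factor to both algebras in question. So we may assume that every component meets $Z$. Then $T=X/Z$ is a connected finite CW complex, with base point $*$ the image of $Z$.

The composite $Y\to X\to T$ is a K\"ahler presentation, because
\[
Y\times_TY=(Y\times_XY)\cup(\pi^{-1}Z\times\pi^{-1}Z).
\]
We have $T\setminus\{*\}=U$. Let $V$ be a contractible open neighbourhood of $*$. By Lemma~\ref{inj}, a class on $T$ which vanishes on $Y$ vanishes on $U$. So $T$ is formal by Theorem~\ref{criterion}.

Now work over $\Q$. There are quasi-isomorphisms $A_{PL}(T)\leftarrow\cM\to H^*(T;\Q)$ with $\cM^0=\Q$. They restrict to quasi-isomorphisms of non-unital cdgas
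\[
A_{PL}(T,*)\longleftarrow\cM^{>0}\longrightarrow H^{>0}(T;\Q)=H_c^*(U;\Q).
\]
The map $A_{PL}(T,*)\to A_{PL}(X,Z)$ is a quasi-isomorphism by excision. This proves the second assertion.

For the last assertion, embed the smooth variety in a complete variety by Nagata's theorem. If it is already complete, use Theorem~\ref{A}.
\end{proof}

\begin{corollary}\label{massey}
Let $X$ be in class $\cC$, and suppose that $X$ is rationally smooth outside a closed analytic subset $Z$ of complex dimension $s\ge0$. If $u_1,\dots,u_l\in H^*(X;\Q)$, $l\ge3$, all have degree greater than $2s$, then the Massey product $\langle u_1,\dots,u_l\rangle$ contains zero whenever it is defined.
\end{corollary}

\begin{proof}
Use polynomial forms on a triangulation of $(X,Z)$. Forms of degree greater than $2s$ vanish on $Z$. An entry of a defining system that corresponds to $p$ consecutive classes has degree at least $p(2s+1)-(p-1)>2s$. So a defining system on $X$ lies in $A_{PL}(X,Z)$, and defines a Massey product there. That product contains zero by Theorem~\ref{B}, and it maps into $\langle u_1,\dots,u_l\rangle$.
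\end{proof}

Let $F(U,l)\subset U^l$ be the space of $l$ distinct ordered points in $U$.

\begin{corollary}\label{conf}
For every connected smooth complex algebraic variety $U$ of dimension $n\ge1$, the rational Leray spectral sequence of $F(U,l)\hookrightarrow U^l$ degenerates after its first possibly non-zero differential $d_{2n}$.
\end{corollary}

\begin{proof}
This is the Cohen--Taylor--Totaro spectral sequence. Petersen proved that, for an oriented manifold whose compactly supported rational cochain algebra is formal, it degenerates after that differential \cite[Introduction, part B]{Pe}. Apply Theorem~\ref{B}.
\end{proof}

Totaro \cite{To} proved this for projective $U$. Huang \cite{Hu} extended Totaro's weight argument to varieties whose cohomology is pure of a fixed slope.

\section{Proof of Theorem \ref{C}}

\subsection*{The construction}
Let $h\in H^2(M)$ be the hyperplane class. Choose a quadratic form $q$ on $\C^{r+1}$ which cuts out a smooth reduced divisor $D\subset M$. All projective bundles below parametrize lines. Over $\PP^1$, define
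\[
X=X_M=\{[x:y:z] : z\in C,\ xy=q(z)\}\ \subset\ \PP\big(\cO(1)\oplus\cO(-1)\oplus\cO^{\,r+1}\big).
\]
The locus $z=0$ is the union $\Sigma$ of the two disjoint sections
\[
\Sigma_0=\{y=z=0\},\qquad\Sigma_\infty=\{x=z=0\}.
\]

Let $a$ denote the class of a point in $H^2(\PP^1)$, and also all of its pull-backs. On $B=M\times\PP^1$, let $\cO(i,j)=\cO_M(i)\boxtimes\cO_{\PP^1}(j)$; its first Chern class is $ih+ja$. Regard $\cO(-1,0)$ as the tautological subbundle of $\cO^{\,r+1}$. Over $B$, define the conic bundle
\[
Y=\{[x:y:z] : xy=q(z)\}\ \subset\ \PP\big(\cO(0,1)\oplus\cO(0,-1)\oplus\cO(-1,0)\big).
\]
Its locus $z=0$ is the union $E$ of the disjoint sections $E_0=\{y=z=0\}$ and $E_\infty=\{x=z=0\}$, each isomorphic to $B$.

Forgetting the point of $M$ gives a morphism $Y\to X$. It is an isomorphism over $X\setminus\Sigma$. On each component of $E$ it is the projection $M\times\PP^1\to\PP^1$. Hence $X=\Sigma\cup_EY$ as a topological space.

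On the open set $x\ne0$, the equation determines $y$. In $Y$, this open set is therefore the total space of $\cO(-1,-1)$, with zero section $E_0$. In $X$, it is the bundle of cones $C$ inside $\cO(-1)^{r+1}$, with vertex section $\Sigma_0$. The open sets $y\neq0$ have the same description, with $\cO(-1,1)$ and $\cO(1)^{r+1}$. Where $z\ne0$, the variety $Y$ has local equation $xy=f$, with $f$ a local equation of the smooth divisor $D\times\PP^1$. So $Y$ is smooth there as well.

Thus $Y$ is a smooth projective variety, and it is connected because its fibres over $B$ are conics. Since $C$ is normal, $X$ is a normal irreducible projective variety satisfying (i).

The dense Zariski open set $\{x\ne0\}\subset X$ deformation retracts onto $\Sigma_0\cong\PP^1$. Since $X$ is normal, the fundamental group of this open set surjects onto $\pi_1(X)$. So $X$ is simply connected.

If $C$ is rationally smooth, then so is $X$, and $X$ is formal by Theorem~\ref{A}. \emph{From now on assume that $C$ is not rationally smooth.}

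\subsection*{Four facts about cohomology}
Put $M^\circ=M\setminus D$. Let $F$ be a fibre of the locally trivial fibration $Y\to\PP^1$. It contains two copies of $M$, namely $M_0=F\cap E_0$ and $M_\infty=F\cap E_\infty$.

\begin{lemma}\label{facts}
\leavevmode
\begin{enumerate}
\item There are $j\ge1$ and $\beta\in H^j(M)$ with $\beta|_{M^\circ}\ne0$.
\item For every $\zeta\in H^*(F)$, the classes $\zeta|_{M_0},\zeta|_{M_\infty}\in H^*(M)$ have the same restriction to $M^\circ$.
\item There is $\eta\in H^2(Y)$ with $\eta|_{E_0}=a$ and $\eta|_{E_\infty}=0$.
\item The kernel of multiplication by $a$ on $H^*(Y)$ is $aH^*(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The link of the vertex of $C$ is the circle bundle over $M$ with Euler class $-h$. If $h$ generated $H^*(M)$, the Gysin sequence would make this link a rational homology sphere, and $C$ would be rationally smooth. So there is a class $\beta\in H^j(M)\setminus hH^{j-2}(M)$ with $j\ge1$. Hard Lefschetz forces $j\le m$.

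Let $i\colon D\to M$ be the inclusion. Since $j-2<\dim D$, weak Lefschetz gives $H^{j-2}(D)=i^*H^{j-2}(M)$. Hence
\[
\ker\big(H^j(M)\to H^j(M^\circ)\big)=i_*H^{j-2}(D)=hH^{j-2}(M),
\]
and this does not contain $\beta$.

(2) Over $M^\circ$ the conics are smooth, so the part $F^\circ$ of $F$ over $M^\circ$ is a $\PP^1$-bundle. By Leray--Hirsch, $H^*(F^\circ)$ is generated as an $H^*(M^\circ)$-module by $1$ and the divisor class $[M_0]$. The latter restricts to $0$ on $M_\infty$ and to $-h$ on $M_0$. Since $2h=[D]$, we have $h|_{M^\circ}=0$. So the two restrictions agree on both generators.

(3) Let $G\subset Y$ be the smooth divisor consisting of the points over $D\times\PP^1$ with $y=0$. It is disjoint from $E_\infty$. In the chart $x\ne0$ it is the restriction of the line bundle $\cO(-1,-1)$ to $D\times\PP^1$. So it meets $E_0$ transversally along $D\times\PP^1$, and $[G]|_{E_0}=2h$. Also $[E_0]|_{E_0}=-h-a$ and $[E_0]|_{E_\infty}=0$. Take
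\[
\eta=-[E_0]-\tfrac12[G].
\]

(4) The Leray spectral sequence of the smooth projective morphism $Y\to\PP^1$ degenerates \cite{De68}. The base is simply connected, so $H^*(Y)\to H^*(F)$ is onto. By Leray--Hirsch, $H^*(Y)$ is a free module over $\R[a]/(a^2)$.
\end{proof}

\subsection*{The Massey product}
The spaces $\Sigma$, $E$ and $Y$ are compact K\"ahler manifolds, and the maps between them are holomorphic. By (T3) and (T2), $A(X)$ is quasi-isomorphic to
\[
\cE=H^*(\Sigma)\times^h_{H^*(E)}H^*(Y).
\]

Take $\beta$ and $\eta$ from Lemma~\ref{facts}, and write $\beta$ also for its pull-backs to $B$ and $Y$. Let $b\in H^j(E)$ be the class equal to $\beta$ on $E_0$ and to $0$ on $E_\infty$. Then $(\eta\beta)|_E=ab$. So the following are elements of $\cE$:
\[
\alpha=(a,a,a),\qquad w=(0,\ dt\cdot b,\ 0),\qquad v=(0,\ t\cdot ab,\ \eta\beta).
\]
They satisfy
\[
d\alpha=dw=0,\qquad\alpha^2=0,\qquad dv=\alpha w .
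\]
Hence the Massey product $\langle[\alpha],[\alpha],[w]\rangle$ is defined. Up to sign, it is the coset of
\[
[\alpha v]=[(0,0,a\eta\beta)]\qquad\text{modulo}\qquad[\alpha]\,H^{j+2}(\cE)+H^3(\cE)\,[w].
\]

Suppose that this coset contains zero. Apply the projection $\cE\to H^*(Y)$, which kills $w$. We obtain a cocycle $(c,\sigma,\xi)\in\cE$ of degree $j+2$ with
\[
a\eta\beta=a\xi\quad\text{in }H^*(Y).
\]
Since $j+2>2$ and $\Sigma$ is a curve, $c=0$. Since $\sigma$ is closed and $H^*(E)$ has zero differential, $\sigma(1)=\sigma(0)$. Therefore $\xi|_E=0$.

By Lemma~\ref{facts}(4), we have $\eta\beta-\xi=a\zeta$ for some $\zeta\in H^j(Y)$. Restricting to $E$ gives
\[
a\,(b-\zeta|_E)=0\quad\text{in }H^*(E)=H^*(M_0\sqcup M_\infty)\otimes\R[a]/(a^2).
\]
So $b-\zeta|_E$ is a multiple of $a$, and it vanishes on $M_0\sqcup M_\infty$. This says that $\zeta|_{M_0}=\beta$ and $\zeta|_{M_\infty}=0$. By Lemma~\ref{facts}(2) we get $\beta|_{M^\circ}=0$, contrary to the choice of $\beta$.

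The Massey product is therefore non-trivial, and $X$ is not formal. This proves Theorem~\ref{C}.\qed

\section{Proof of Theorem \ref{D}}

The next lemma is known for algebraic varieties; see \cite{PP}. We include an argument that works for complex spaces.

\begin{lemma}\label{three}
A compact complex threefold $X$ with rational singularities is rationally smooth outside a finite set.
\end{lemma}

\begin{proof}
Since $X$ is normal, it has a finite Whitney stratification whose strata are the regular locus, connected smooth curves, and points. Let $S$ be a curve stratum. By topological local triviality along $S$, it suffices to show that $X$ is rationally smooth at one point of $S$.

Choose a small open set $X'\subset X$ meeting $S$, embedded in an open subset of an affine space, with $X'\setminus S$ smooth. After shrinking $X'$, some linear function $f$ restricts to a coordinate on $S\cap X'$. Let $\rho\colon Y'\to X'$ be a resolution which is an isomorphism off $S$. By Sard's theorem, there is a regular value $c\in f(S\cap X')$ of $f\circ\rho$.

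The surface $X_c=\{f=c\}\subset X'$ is a normal slice to $S$ at a single point $p$, and $Y_c=\rho^{-1}(X_c)$ is smooth. Apply $R\rho_*$ to
\[
0\to\cO_{Y'}\xrightarrow{\,f\circ\rho-c\,}\cO_{Y'}\to\cO_{Y_c}\to0 .
\]
Since $R\rho_*\cO_{Y'}=\cO_{X'}$, we get $R\rho_*\cO_{Y_c}=\cO_{X_c}$. The map $Y_c\to X_c$ thus has connected fibres. It is an isomorphism off $p$, so it is a resolution, and $(X_c,p)$ is a rational surface singularity.

The exceptional curve of a good resolution of such a singularity is a tree of rational curves with negative definite intersection form. So its link $L$ is a rational homology sphere \cite{Ar,Mu}. Near $p$, the space $X$ is homeomorphic to the product of $\R^2$ and the open cone on $L$. Hence it is rationally smooth at $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
\emph{Formality.} In each case we check the hypothesis of Theorem~\ref{A}. Normal spaces of dimension at most two have isolated singularities, which gives (a). Lemma~\ref{three} then gives (b), since terminal, canonical and klt singularities are rational \cite[Theorem 5.22]{KM} (see \cite{Fu} for the analytic setting).

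For (c) we use a theorem of Park and Popa: a variety with $k$-rational singularities is rationally smooth outside a closed subset of codimension at least $2k+3$ \cite[Corollary 7.5]{PP}; see also \cite{DOR}. If $n\le2k+3$, this subset is finite.

\emph{Counterexamples.} Let $M\subset\PP^{m+1}$ be a smooth hypersurface of degree $e$. Then $X_M$ has hypersurface singularities. By adjunction, the two disjoint smooth exceptional divisors of $Y\to X_M$ have discrepancy $m+1-e$.

Suppose that $M$ is a cubic, or a quadric of even dimension. Then it has non-zero primitive cohomology in degree $m$. By the Gysin sequence, the link of the vertex of $C$ has $H^m\ne0$. So $C$ is not rationally smooth, and $X_M$ is not formal by Theorem~\ref{C}. We use the following choices.
\begin{itemize}
\item A plane cubic gives a threefold with discrepancy $-1$, which is log canonical.
\item A quadric surface gives a fourfold with discrepancy $1$, which is terminal.
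\item For $n\ge5$, a cubic of dimension $n-2$ gives an $n$-fold with discrepancy $n-4$, which is terminal.
\end{itemize}
These examples complete (a) and (b).

For (c), let $M$ be a quadric of dimension $2k+2$. The singularities of $X_M$ are locally defined by a sum of $2k+4$ squares, which has minimal exponent $k+2$. A hypersurface is $k$-rational exactly when its minimal exponent exceeds $k+1$ (Saito's appendix to \cite{FL}, and \cite{MP}). So $X_M$ is a non-formal $k$-rational variety of dimension $2k+4$.

In higher dimensions, take the product of $X_M$ with a projective space. The Massey product stays non-trivial, because $X_M$ is a retract of the product.
\end{proof}

\end{document}
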